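# A short proof of the linear bound for irreducible braced triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruickshank, Kastis, Kitson and Schulze proved that an irreducible braced triangulation of the sphere with $b\ge1$ braces has at most $11b-4$ vertices. We prove the stronger bound $7b-2$ in under a page, by examining the neighbourhood of one vertex and applying Euler's formula once. Two supplements give examples with $7b/2$ vertices and a short proof of the classification for $b=2$.

## 1. Introduction

A *triangulation* $P$ is a simple graph embedded in the sphere so that every face is bounded by a triangle (a 3-cycle). An edge is *contractible in $P$* if it lies in exactly two triangles of $P$. A *braced triangulation* $G=(P,B)$ is a simple graph obtained by adding to $P$ a set $B$ of new edges, called *braces*. It is *irreducible* if every edge that is contractible in $P$ lies in a triangle of $G$ containing a brace. The irreducible braced triangulations are the base graphs from which all others arise by vertex splitting.

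**Previous results.** Cruickshank, Kastis, Kitson and Schulze [1, Theorem 7] proved that an irreducible braced triangulation with $b\ge 1$ braces has at most $11b-4$ vertices. I know of no better bound and no other proof in the literature.

Their proof attaches to each brace the graph $K_{2,r}$ formed by its ends and their common neighbours. It analyses the faces of these graphs, determines how two of them can meet, and orders those with $r\ge6$ by nesting. It then follows maximal chains in this order to charge the braces to disjoint sets of vertices.

**What is new.** We give a simpler proof, which also improves the bound.

**Theorem 1.** *Let $G=(P,B)$ be an irreducible braced triangulation with $n$ vertices and $b\geq1$ braces, and let $S$ be the set of ends of braces. Then*
$$n\;\le\;2|S|+3b-2\;\le\;7b-2 .$$
*In particular, $n\le 11b-4$.*

The difficult part of the proof in [1] concerns braces whose ends have many common neighbours. We never need to examine these braces. We show that a vertex outside $S$ either has at least four neighbours in $S$, or is one of *at most three* common neighbours of the ends of some brace. Both kinds of vertex are easy to count.

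Section 2 contains the whole proof. It uses no result of [1], only the Jordan curve theorem and two textbook facts:

* In a triangulation with at least four vertices, the neighbours of a vertex $w$, in their order around $w$, form a cycle, called the *link* of $w$.
* A simple bipartite planar graph with $m\ge3$ vertices has at most $2m-4$ edges.

Sections 3 and 4 are supplements and are not needed for Theorem 1. The rigidity applications in [1] are not reproved here.

**Credit.** Lemma 2 is a form of the folklore argument that finds contractible edges inside a separating triangle; compare [1, Lemmas 1 and 2]. Observation (3) also underlies [1, Lemma 3]. Sorting vertices by their number of neighbours in a small set and then applying Euler's formula is a standard device, used for irreducible triangulations of surfaces by Joret and Wood [2]. The new step is Lemma 3.

## 2. Proof of Theorem 1

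The words *neighbour*, *adjacent*, *degree* and *contractible* always refer to $P$. Since there is a brace, $P$ is not complete, so $n\ge5$.

Let $w$ be a vertex with link $C$. A *chord* is an edge of $P$ joining two non-consecutive vertices of $C$. For $u\in C$, the triangles of $P$ containing $wu$ correspond to the neighbours of $u$ on $C$. Hence:

> **(1)** The edge $wu$ is contractible if and only if $u$ is on no chord.

The ends of a chord $xy$ divide $C$ into two paths from $x$ to $y$, the *arcs* of the chord. Each arc has an inner vertex. The edges from $w$ to the inner vertices of the two arcs leave $w$ on opposite sides of the triangle $wxy$. Hence:

> **(2)** The triangle $wxy$ separates the inner vertices of one arc from those of the other.

An *ear* is an arc of a chord such that no inner vertex of the arc is on a chord.

**Lemma 2.** *Every arc of a chord contains an ear.*

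*Proof.* Among the arcs of chords contained in the given arc, take a shortest one, $A$. By (2), a chord at an inner vertex of $A$ would have both ends on $A$, and so would give a shorter arc. ∎

Now suppose that $w\notin S$ and that $u\in C$ is on no chord. By (1) and irreducibility, $wu$ lies in a triangle $wuv$ of $G$ containing a brace. No brace ends at $w$, so the brace is $uv$, and $v\in C$. Thus:

> **(3)** If $w\notin S$, then each vertex of $C$ that is on no chord is joined by a brace to another vertex of $C$. In particular, it lies in $S$.

**Lemma 3.** *Suppose that $w\notin S$ has at most three neighbours in $S$. Then there is a brace whose ends have at most three common neighbours, one of which is $w$.*

*Proof.* If the link $C$ of $w$ had no chord, then by (3) all its vertices would lie in $S$, so it would be a triangle. But (3) also gives a brace between two of its vertices, which is impossible because $G$ is simple.

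So $C$ has a chord. Applying Lemma 2 to both of its arcs gives two ears with no common inner vertex. By (3), their inner vertices lie in $S$, so there are at most three in total. One of the ears is therefore a path $x\,u\,y$ with a single inner vertex $u$.

By (3), there is a brace $uv$ with $v\in C$. As $ux$ and $uy$ are edges of $P$, we have $v\ne x,y$. By (2), the triangle $wxy$ separates $u$ from $v$. Hence every common neighbour of $u$ and $v$ lies in $\{w,x,y\}$, and $w$ is one of them. ∎

*Proof of Theorem 1.* By Lemma 3, at most $3b$ vertices outside $S$ have three or fewer neighbours in $S$.

Let $h$ be the number of vertices outside $S$ with at least four neighbours in $S$. If $h>0$, the bipartite planar graph of edges between these vertices and $S$ gives
$$4h\le 2(h+|S|)-4,$$
so $h\le |S|-2$. This also holds if $h=0$. Since $|S|\le2b$,
$$n\le |S|+3b+(|S|-2)\le 7b-2. \qquad ∎$$

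## 3. Supplement: how good is the bound?

The *braced bipyramid* is the unique triangulation on five vertices, together with a brace joining its two non-adjacent vertices, the *poles*. It is irreducible: each edge at a pole lies in a triangle with the brace, and each of the other three edges lies in three triangles of $P$.

For $b=1$, Theorem 1 gives $n\le 5$. So the bound is attained, and the braced bipyramid is the only irreducible example with one brace. This recovers [1, Theorem 12].

I do not determine the best coefficient of $b$ in general, but $7$ is within a factor of two of it.

**Proposition 4.** *For every even $b\ge2$ there is an irreducible braced triangulation with $b$ braces and $7b/2$ vertices.*

*Proof.* Start with a triangle on the sphere, and mark both of its faces. Perform the following step $k\ge0$ times. Choose a marked face $F$ and insert three vertices in it, so that together with the boundary of $F$ they form an octahedron. In place of $F$, mark the three new faces that contain exactly one corner of $F$. These three faces contain all nine new edges.

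We now have $3k+3$ vertices and $2k+2$ marked faces. Call the edges present at this stage *old*. Glue a braced bipyramid, along one of its faces, into each marked face. Each gluing adds two vertices and one brace, so $b=2k+2$ and $n=7k+7$.

Each old edge lies on the boundary of a face that was marked at some time. That boundary is now a separating triangle, so the edge is not contractible. Each other edge of $P$ belongs to one of the bipyramids, and so lies in three triangles of $P$ or in a triangle with a brace. Hence the result is irreducible. ∎

## 4. Supplement: two braces

The same tools give a short proof of the classification [1, Theorem 14], on which the rigidity theorems of [1] are based.

**Theorem 5** ([1]). *Up to isomorphism there are five irreducible braced triangulations with two braces. Three have six vertices. The other two are obtained by gluing two braced bipyramids along a face.*

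*Proof.* Since $G$ is simple and has $3n-4$ edges, $n\ge6$. Every example with $n=6$ is irreducible, since otherwise a contraction would give an example with $n=5$. There are two triangulations on six vertices: the octahedron, whose three non-edges are disjoint, and the capped bipyramid, whose three non-edges form a path. Choosing two non-edges as braces gives one and two examples, respectively.

Now let $G$ be irreducible with $n\ge7$. We have $|S|\le4$. Any three vertices of $S$ include the ends of a brace, so $S$ spans no triangle of $P$. Write $N(w)$ for the set of neighbours of $w$. Lemma 2 and (1)–(3) give two facts.

* **(a)** Every vertex is on a contractible edge, and every vertex outside $S$ is adjacent to both ends of some brace.
* **(b)** If $w\notin S$ is on no separating triangle, then $N(w)=S$ and $|S|=4$. Indeed, the link of $w$ has no chord, so it is a cycle within $S$.

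*Step 1: there are two non-adjacent vertices of degree three.* There is a separating triangle, since otherwise (b) gives a $K_{3,4}$ in $P$. Within each of its two sides, choose an inclusion-minimal open disc bounded by a separating triangle. Call these discs $D$ and $D'$. By minimality, no vertex in $D$ or $D'$ is on a separating triangle.

Suppose that $D$ contains a vertex outside $S$. By (b), $S$ consists of four vertices in the closure of $D$. Then the vertices in $D'$ are outside $S$, so by (b), $S$ also lies in the closure of $D'$. This is impossible, as the closures share at most three vertices. By symmetry, all vertices in $D\cup D'$ belong to $S$.

The set $I$ of vertices in $D$ therefore satisfies $1\le |I|\le3$. It spans no triangle, so it spans fewer than $|I|$ edges. By Euler's formula, exactly $3|I|$ edges of $P$ meet $I$. The degree sum over $I$ is thus less than $4|I|$, and some $u\in D$ has degree three. Likewise, some $u'\in D'$ has degree three.

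*Step 2: each of $u,u'$ is a pole of a braced bipyramid.* The vertex $u$ is on only one brace, say $uv$. Otherwise $|S|=3$, and (a) gives $n\le|S|+|N(u)|=6$. Likewise, $u'$ is on only one brace.

Write $N(u)=\{x,y,z\}$. The three edges of $P$ at $u$ are contractible, and $u,x,y,z$ span a $K_4$ in $P$. Irreducibility therefore forces $vx,vy,vz$ to be edges of $G$.

If $v=u'$, these three edges are not braces, so $N(u')=N(u)$. The six faces at $u$ and $u'$ then cover the sphere, and $n=5$. Hence $v\ne u'$, and the second brace is the one at $u'$. Neither $u$ nor $u'$ is among $v,x,y,z$, so $vx,vy,vz$ are edges of $P$. Thus $u,v,x,y,z$ span a braced bipyramid $K$. Define $K'$ from $u'$ in the same way.

*Step 3: $K$ and $K'$ share a face.* Every triangle of $G$ containing a brace passes through $u$ or $u'$, and so lies in $K$ or $K'$. Hence every contractible edge lies in $K$ or $K'$. By (a), so does every vertex.

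Let $F$ be a face of the bipyramid $K$ with a vertex of $P$ in its interior. For each corner $w$ of $F$, the opposite side of $F$ is a chord of the link of $w$. By Lemma 2, (1) and (2), a contractible edge joins $w$ to the interior of $F$. This edge is not in $K$, so it is in $K'$. Thus all three corners of $F$ lie in $K'$, and $n\le5+5-3=7$.

Since $n\ge7$, the corners of $F$ are exactly the common vertices of $K$ and $K'$. So $F$ is unique and contains the other two vertices of $K'$. That is, $G$ consists of $K$ and $K'$ glued along a face.

Each face of a bipyramid contains exactly one pole. Up to symmetry there are therefore two gluings, according to whether the poles on the glued faces are identified. Both are irreducible, since each edge of $P$ already lies in three triangles of $P$, or in a triangle with a brace, within its own bipyramid. ∎
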